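\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.25cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\trr}{\triangleright}
\DeclareMathOperator{\Cl}{Cl}

\title{The square of the cubic Dirac operator for $U_q(\fsl_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T20, 81R50, 17B37}
\keywords{Quantum group, cubic Dirac operator, Clifford algebra,
braided tensor product}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Krutov and Pand\v{z}i\'c which
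computes the square of the cubic Dirac operator~$D_q$ for~$U_q(\fsl_2)$ and
shows that it is central. An invariant element of the $q$-deformed
noncommutative Weil algebra is determined by its product with the highest
weight generator of the Clifford algebra. This reduces the theorem to finding
one row of the square of a $2\times2$ matrix, and only the leading term of the
$R$-matrix is needed.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Parthasarathy~\cite{Par} on the discrete series, the use of
Dirac operators in representation theory has rested on formulas for their
squares. For a Lie algebra~$\fg$ with a nondegenerate invariant symmetric form,
Alekseev and Meinrenken~\cite{AM} and Kostant~\cite{Kos} studied the cubic Dirac
operator $D\in U(\fg)\otimes\Cl(\fg)$. Its square is the Casimir element plus a
constant. This can be proved with little computation by combining the invariance
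of~$D$ with the formula for its anticommutator with a Clifford generator;
see~\cite[Chapter~7]{Mei}.

In the quantum setting, Bibikov and Kulish~\cite{BK} defined a Dirac operator on
$SU_q(2)$ as a $2\times 2$ matrix over the quantised enveloping algebra, and
obtained a quadratic equation for it from the characteristic identity of the
$L$-matrix. Related operators involving $q$-deformed Clifford algebras were
constructed by Harju~\cite{Har}. Krutov and Pand\v{z}i\'c~\cite{KP} introduced a
$q$-deformed noncommutative Weil algebra $\cW_q(\fsl_2)$, which is a
\emph{braided} tensor product of $U_q(\fsl_2)$ with a Clifford algebra
$\Cl_q(\fsl_2)$, and a cubic element $D_q\in\cW_q(\fsl_2)$. Their main theorem
expresses $D_q^2$ as a polynomial in the quantum Casimir element. To prove it,
they expand the sixteen products in $D_q^2$ using a table of the braiding,
reorder both tensor factors, and express the central element that remains
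through the Casimir element. In~\cite{KP2} they develop a Cartan calculus on the
factor $\Cl_q(\fsl_2)$.

Here we prove the same theorem, under the same hypotheses, without expanding the
square. The idea is to multiply on the left by the highest weight generator
$v_2$ of $\Cl_q(\fsl_2)$. Nothing is lost, because an invariant element
annihilated by~$v_2$ is zero. At the same time the braiding becomes diagonal,
because $v_2$ commutes with weight vectors of $U_q(\fsl_2)$ up to powers of~$q$.
A $q$-analogue of the classical anticommutator formula then shows that right
multiplication by $D_q$ acts on the pair $v_2$, $v_2v_{-2}$ by a $2\times2$
matrix, and it remains to find the first row of the square of that matrix.

We take only definitions from~\cite{KP}. The argument needs no table of the
braiding, no PBW theorem and no spin modules. Notation and standard facts are
collected in~\S\ref{sec:Pre}. The test for invariant elements and the properties
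of the cubic term are proved in~\S\ref{sec:Cl}. The theorem is stated and proved
in~\S\ref{sec:W}.

\section{Preliminaries}\label{sec:Pre}

Let $q,c\in\mathbb{C}$ be nonzero, with $q$ not a root of unity. We use the
nonzero constants
\[
  \nu=q-q^{-1},\qquad [2]=q+q^{-1},\qquad [3]=q^2+1+q^{-2}.
\]

\subsection{The quantum group $U_q(\fsl_2)$}
The Hopf algebra $U=U_q(\fsl_2)$ has generators $E$, $F$, $K^{\pm1}$, with
\begin{gather*}
  KE=q^2EK,\qquad KF=q^{-2}FK,\qquad EF-FE=\nu^{-1}(K-K^{-1}),\\
  \Delta E=E\otimes K+1\otimes E,\qquad
  \Delta F=F\otimes 1+K^{-1}\otimes F,\qquad
  \Delta K=K\otimes K.
\end{gather*}
The quantum Casimir element is $C=\nu^{-2}\Omega$, where
\begin{equation}\label{eq:Omega}
  \Omega=\nu^2EF+q^{-1}K+qK^{-1}=\nu^2FE+qK+q^{-1}K^{-1}.
\end{equation}
A vector $x$ in a $U$-module has \emph{weight} $m$ if $K\trr x=q^mx$. It is
\emph{invariant} if it has weight~$0$ and is killed by $E$ and~$F$. We use two
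standard facts, see~\cite[Chapter~3]{KS}: the element $\Omega$ is central in~$U$,
and in a finite-dimensional module every vector of weight~$0$ killed by~$E$ is
invariant.

\subsection{The quantised adjoint representation}
The adjoint action makes $U$ a $U$-module algebra:
\[
  E\trr y=(Ey-yE)K^{-1},\qquad F\trr y=Fy-K^{-1}yKF,\qquad K\trr y=KyK^{-1}.
\]
Being central, $\Omega$ is invariant. Put $X=E$, $Z=q^{-2}EF-FE$ and $Y=KF$.
By~\eqref{eq:Omega},
\begin{equation}\label{eq:Z}
  q\nu Z=[2]K-\Omega .
\end{equation}
The elements $X$, $Z$, $Y$ have weights $2$, $0$, $-2$. Using~\eqref{eq:Z} for
the middle column, we find
\begin{equation}\label{eq:ad}
\begin{aligned}
  E\trr X&=0, &\qquad E\trr Z&=-[2]X, &\qquad E\trr Y&=Z,\\
  F\trr X&=-Z, & F\trr Z&=[2]Y, & F\trr Y&=0.
\end{aligned}
\end{equation}
Let $V$ be a second copy of this three-dimensional module, with corresponding
basis $v_2$, $v_0$, $v_{-2}$. We write $v\mapsto\hat v$ for the module map
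$V\to U$ which sends this basis to $X$, $Z$, $Y$. Note that $v_2$ generates~$V$.

\subsection{The braiding}
The universal $R$-matrix of $U$ has the form
\[
  \cR=q^{H\otimes H/2}\Bigl(1\otimes1+\sum_{k\geq1}r_k\,E^k\otimes F^k\Bigr),
\]
where $q^{H\otimes H/2}$ multiplies a tensor product of vectors of weights $m$
and $n$ by $q^{mn/2}$; see~\cite[Chapter~8]{KS}. The values of the scalars $r_k$
will play no role. The braiding $\sigma_\cR$ is the action of $\cR$ followed by
the flip.

\section{The $q$-deformed Clifford algebra}\label{sec:Cl}

\begin{Definition}[{\cite[\S3]{KP}}]
The algebra $\Cl_q=\Cl_q(\fsl_2)$ is the quotient of $T(V)$ by the relations
\begin{gather}
  v_2^2=v_{-2}^2=0,\qquad v_0v_2=-q^{-2}v_2v_0,\qquad
  v_{-2}v_0=-q^{-2}v_0v_{-2},\label{eq:Cl1}\\
  v_0^2=q\,v_{-2}v_2+q^{-3}v_2v_{-2},\label{eq:Cl2}\\
  q^{-2}[2]\,v_{-2}v_2+v_0^2+[2]\,v_2v_{-2}=q^{-2}[2][3]\,c.\label{eq:Cl3}
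\end{gather}
\end{Definition}

These relations send the five-dimensional submodule of $V\otimes V$ to zero and
the invariant tensor to a scalar, so $\Cl_q$ is a $U$-module algebra. As a
quotient of $T(V)$, it is a sum of finite-dimensional modules with even weights.
Substituting~\eqref{eq:Cl2} into~\eqref{eq:Cl3} and dividing by $q^{-1}[3]$ gives
\begin{equation}\label{eq:anti}
  v_2v_{-2}+v_{-2}v_2=q^{-1}[2]c .
\end{equation}

\begin{Lemma}\label{lem:test}
Let $w$ be an invariant element of a $U$-module algebra which contains $\Cl_q$
as a unital module subalgebra. Then $v\mapsto vw$ and $v\mapsto wv$ are module
maps on~$V$. If $v_2w=0$, then $w=0$.
\end{Lemma}

\begin{proof}
For $h\in U$, invariance gives $h\trr(vw)=(h\trr v)w$ and
$h\trr(wv)=w(h\trr v)$. If $v_2w=0$, then $Vw=0$, since $v_2$ generates~$V$.
Applying~\eqref{eq:anti} to $w$, we get $w=0$.
\end{proof}

The cubic element of~\cite{KP} is $\gamma=v_2v_0v_{-2}+cv_0$. We normalise it as
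$g=c^{-1}\gamma$. Its basic properties, noted in~\cite{KP}, follow quickly from
Lemma~\ref{lem:test}.

\begin{Lemma}\label{lem:g}
The element $g$ is invariant and central in $\Cl_q$, and
\[
  gv_2=v_2v_0,\qquad g^2=[2]c .
\]
\end{Lemma}

\begin{proof}
By~\eqref{eq:Cl2} and~\eqref{eq:anti}, $v_2v_0^2=q\,v_2v_{-2}v_2=[2]c\,v_2$.
Since $v_2^2=0$, it follows that
\[
  E\trr\gamma=v_2v_0^2-[2]c\,v_2=0 .
\]
As $g$ has weight $0$, it is invariant. Next, $v_2v_0v_2=0$, so~\eqref{eq:anti}
gives
\[
  gv_2=v_0v_2+q^{-1}[2]\,v_2v_0=v_2v_0=v_2g .
\]
Thus the module map $v\mapsto gv-vg$ vanishes on $v_2$, hence on $V$, and $g$ is
central. Finally, $v_2g^2=v_2v_0^2=[2]c\,v_2$, and we apply Lemma~\ref{lem:test}
to $w=g^2-[2]c$.
\end{proof}

\section{The noncommutative Weil algebra and the cubic Dirac operator}
\label{sec:W}

\subsection{The $q$-deformed noncommutative Weil algebra}

\begin{Definition}[{\cite[\S4]{KP}}]
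The algebra $\cW_q=\cW_q(\fsl_2)$ is the braided tensor product
$U\otimes_\cR\Cl_q$, that is, the module $U\otimes\Cl_q$ with the product
\[
  (x\otimes v)(y\otimes w)=\sum_i xy_i\otimes v^{(i)}w,\qquad\text{where}\quad
  \sigma_\cR(v\otimes y)=\sum_i y_i\otimes v^{(i)} .
\]
\end{Definition}

The sums are finite because $E$ acts locally nilpotently on $\Cl_q$. Like any
braided tensor product of module algebras~\cite[\S9.2]{Maj}, $\cW_q$ is an
associative module algebra containing both factors as module subalgebras. We
write $yv$ for $y\otimes v$.

Let $v\in\Cl_q$ and $y\in U$ have weights $m$ and~$n$. The form of $\cR$ shows
that
\begin{equation}\label{eq:swap}
  vy=q^{mn/2}\,yv\qquad\text{whenever $E\trr v=0$ or $F\trr y=0$.}
\end{equation}
This is the only commutation rule between the two factors that we need. It
implies that \emph{$\Omega$ and $g$ are central in $\cW_q$}, since each is
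invariant and central in its own factor. It also gives
\[
  v_2X=q^2Xv_2,\qquad v_2Z=Zv_2,\qquad v_2Y=q^{-2}Yv_2 .
\]

\subsection{The cubic Dirac operator}
The cubic Dirac operator of~\cite{KP} is
\[
  D_q=\frac1c\Bigl(X\otimes v_{-2}+\frac{q}{1+q^2}Z\otimes v_0
      +q^{-2}Y\otimes v_2\Bigr)
      -\frac{(q^2-1)^2}{2q(q^2+1)c^2}\,C\otimes\gamma .
\]
In our notation $D_q=c^{-1}\cD$, where
\begin{equation}\label{eq:D}
  \cD=A-\frac{\Omega g}{2[2]},\qquad A=Xv_{-2}+[2]^{-1}Zv_0+q^{-2}Yv_2 .
\end{equation}
The next lemma is modelled on the classical anticommutator formula mentioned in
the introduction.

\begin{Lemma}\label{lem:A}
The elements $A$ and $D_q$ are invariant, and
\[
  vA+q^2Av=q[2]c\,\hat v\qquad\text{for all $v\in V$.}
\]
\end{Lemma}

\begin{proof}
The element $A$ has weight $0$ and lies in the finite-dimensional module
$\hat V\otimes V$. By~\eqref{eq:ad},
\[
  E\trr A=Xv_0-(Xv_0+Zv_2)+Zv_2=0 .
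\]
Hence $A$ is invariant, and so is $D_q$. Both sides of the asserted identity are
now module maps in~$v$, so it suffices to take $v=v_2$. We have
\begin{equation}\label{eq:v2A}
  v_2A=q^2Xv_2v_{-2}+[2]^{-1}Zv_2v_0,\qquad
  q^2Av_2=q^2Xv_{-2}v_2-[2]^{-1}Zv_2v_0,
\end{equation}
and by~\eqref{eq:anti} the sum of these is $q[2]cX$.
\end{proof}

\begin{Theorem}[Krutov--Pand\v{z}i\'c]\label{thm:main}
In $\cW_q(\fsl_2)$ one has
\[
  D_q^2=\frac{(q^2+1)(q^2-1)^2}{4q^3c}\,C^2\otimes1
        -\frac{q(q^2+1)}{(q^2-1)^2c}\,1\otimes1 .
\]
Consequently $D_q^2$ lies in the centre of $\cW_q(\fsl_2)$.
\end{Theorem}

\begin{proof}
Since $\Omega=\nu^2C$, the formula is equivalent to
\begin{equation}\label{eq:goal}
  \cD^2=[2]c\,\nu^{-2}\bigl(\tfrac14\Omega^2-1\bigr).
\end{equation}
The right-hand side is central, and both sides are invariant. By
Lemma~\ref{lem:test}, it is enough to prove~\eqref{eq:goal} after multiplying on
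the left by~$v_2$.

Put $b=v_2v_{-2}$, so that $bv_{-2}=0$. From~\eqref{eq:v2A} and $v_2v_0=gv_2$ we
get the first of the following equalities. Lemma~\ref{lem:A} with $v=v_{-2}$
then gives the second:
\begin{align*}
  v_2A&=[2]^{-1}gZ\,v_2+q^2X\,b,\\
  bA&=q[2]c\,v_2Y-q^2(v_2A)v_{-2}=q^{-1}[2]c\,Y\,v_2-q^2[2]^{-1}gZ\,b .
\end{align*}
Let $P_\pm=q^{\pm1}K-\tfrac12\Omega$. By~\eqref{eq:Z},
\[
  Z-\tfrac12\Omega=[2]\nu^{-1}P_-,\qquad q^2Z+\tfrac12\Omega=[2]\nu^{-1}P_+ .
\]
Subtracting the central term in~\eqref{eq:D}, we therefore obtain
\[
  \begin{pmatrix} v_2\\ b\end{pmatrix}\cD=
  \begin{pmatrix}
    \nu^{-1}gP_- & q^2E\\[2pt]
    q^{-1}[2]c\,KF & -\nu^{-1}gP_+
  \end{pmatrix}
  \begin{pmatrix} v_2\\ b\end{pmatrix}.
\]
Apply this twice and read off the first row. Using $g^2=[2]c$ and $EK=q^{-2}KE$,
we get
\[
  v_2\cD^2=[2]c\,\nu^{-2}\bigl(P_-^2+q^{-1}K\,\nu^2EF\bigr)v_2
           +q^2\nu^{-1}g\,(P_-E-EP_+)\,b .
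\]
The last term vanishes because $q^{-1}KE=qEK$. By~\eqref{eq:Omega},
\[
  P_-^2+q^{-1}K\,\nu^2EF
  =\bigl(q^{-1}K-\tfrac12\Omega\bigr)^2
   +q^{-1}K\bigl(\Omega-q^{-1}K-qK^{-1}\bigr)
  =\tfrac14\Omega^2-1 .
\]
As $\Omega$ commutes with $v_2$, this proves~\eqref{eq:goal}.
\end{proof}

\begin{Remark}
The factor $C$ in the cubic term of $D_q$ was found in~\cite{KP} by computation.
Its role is to complete a square. Indeed, since $[2]^2-\nu^2=4$,
equation~\eqref{eq:goal} says that $B=-gA/([2]c)$ satisfies
\[
  B^2+\frac{\Omega}{[2]}\,B=\frac{\Omega^2-[2]^2}{\nu^2[2]^2},
  \qquad\text{while}\qquad
  \cD=-g\Bigl(B+\frac{\Omega}{2[2]}\Bigr).
\]
This is the quadratic equation that Bibikov and Kulish obtained for their
operator in the ordinary algebra of $2\times2$ matrices over the quantised
enveloping algebra; see~\cite[(2.26), (2.27)]{BK}. The proof above establishes
it directly in the braided algebra $\cW_q$ and does not use their result.
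\end{Remark}

\begin{thebibliography}{99}

\bibitem{AM}
A.~Alekseev and E.~Meinrenken, \emph{The non-commutative Weil algebra},
Invent. Math. \textbf{139} (2000), 135--172.

\bibitem{BK}
P.~N.~Bibikov and P.~P.~Kulish, \emph{Dirac operators on quantum $SU(2)$ group
and quantum sphere}, Zap. Nauchn. Sem. POMI \textbf{245} (1997), 49--65.
Equation numbers refer to arXiv:q-alg/9608012.

\bibitem{Har}
A.~J.~Harju, \emph{Covariant Dirac operators on quantum groups},
arXiv:1009.3913.

\bibitem{KS}
A.~Klimyk and K.~Schm\"udgen, \emph{Quantum groups and their representations},
Springer, Berlin, 1997.

\bibitem{Kos}
B.~Kostant, \emph{A cubic Dirac operator and the emergence of Euler number
multiplets of representations for equal rank subgroups}, Duke Math. J.
\textbf{100} (1999), 447--501.

\bibitem{KP}
A.~Krutov and P.~Pand\v{z}i\'c, \emph{Cubic Dirac operator for $U_q(\fsl_2)$},
arXiv:2209.09591.

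\bibitem{KP2}
A.~Krutov and P.~Pand\v{z}i\'c, \emph{Quantised $\fsl_2$-differential algebras},
arXiv:2403.08521.

\bibitem{Maj}
S.~Majid, \emph{Foundations of quantum group theory}, Cambridge University
Press, Cambridge, 1995.

\bibitem{Mei}
E.~Meinrenken, \emph{Clifford algebras and Lie theory}, Springer, Heidelberg,
2013.

\bibitem{Par}
R.~Parthasarathy, \emph{Dirac operator and the discrete series}, Ann. of Math.
(2) \textbf{96} (1972), 1--30.

\end{thebibliography}

\end{document}
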